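\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suc}{succ}
\numberwithin{equation}{section}

\begin{document}

\title[Small operator ideals: a short proof]{A short proof that the Schlumprecht and Schreier spaces have $2^{\cc}$ small operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manoussakis and Pelczar-Barwacz proved that the power set of $\R$ embeds, as an ordered set, into the lattice of small closed operator ideals on the Schlumprecht space and on each Schreier space of finite order. We derive both theorems from one elementary criterion. Mazur's theorem replaces the upper estimates for sums of tree vectors in the first case, and the Gasparis--Leung theory in the second.
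\end{abstract}

\maketitle

\section{Introduction}

Calkin \cite{c} showed that the compact operators form the only non-trivial closed ideal of operators on $\ell_2$. For many other separable Banach spaces $X$, the algebra $\mathscr{B}(X)$ of bounded operators is now known to have $2^\cc$ closed ideals, the largest possible number. Johnson and Schechtman \cite{js} proved this for $L_p$, $1<p\neq2<\infty$, and Freeman, Schlumprecht and Zs\'ak \cite{fsz} for $\ell_p\oplus\ell_q$, $1<p<q<\infty$, among other spaces. An ideal is \emph{small} if all its members are \emph{strictly singular}, that is, not bounded below on any infinite-dimensional subspace.

On the Schlumprecht space $X_S$ \cite{sch} every proper closed ideal is small, and it is already a substantial result of Androulakis and Schlumprecht \cite{as} that some strictly singular operator on $X_S$ is not compact. On the Schreier spaces $X[\mathcal{S}_N]$ of \cite{aa}, continuum many maximal ideals were found in \cite{bkl}. Manoussakis and Pelczar-Barwacz \cite{mpb} proved that $X_S$ and $X[\mathcal{S}_N]$, $N\geq1$, each carry small closed ideals $(I_A)_{A\subset\R}$ such that $I_A\subset I_B$ if and only if $A\subset B$. The second result was extended to all countable orders in \cite{cpb}, and to the Baernstein and $p$-convexified Schreier spaces in \cite{ls}. A further criterion for $2^\cc$ ideals was announced in \cite{pb}; we have not been able to compare it with ours.

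We give a short proof of both theorems of \cite{mpb} in full (Theorems \ref{main} and \ref{main-schreier}). The original proof for $X_S$ uses trees with two interlaced sequences of parameters, subject to seven conditions and to two more that relate different trees. It imports norm estimates for the tree vectors from earlier work. Its hardest step \cite[Prop.~3.10]{mpb} bounds sums of these vectors by following the tree-analysis of an arbitrary functional. The Schreier spaces are treated separately, through the results of Gasparis and Leung \cite{gl}, and a version of those results also underlies \cite{ls}.

Three observations allow us to omit all of this.
\begin{enumerate}
\item No quantitative bound on sums of the vectors is needed. An operator can be tested on the terms of any convex combination of small norm, and Mazur's theorem supplies one. We do not need to know its length, because the competing operators can be given their next parameter afterwards.
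\item Averaging over signs separates the ideals without passing to subsequences. The estimate on functionals used there also gives strict singularity. One criterion therefore covers both kinds of spaces, and for the Schreier spaces it is checked in a few lines.
\item The tree vectors in $X_S$ are bounded because a long flat block acts at most like a unit vector placed at a random point of its support. This is proved by one induction (Lemma \ref{flat}).
\end{enumerate}

Several ingredients are borrowed. The operators on $X_S$ are those of \cite{as}, and the operators on $X[\mathcal{S}_N]$ are essentially those of \cite{mpb}. Condition (C2) below and the use of the product $c_k\cdot d$ come from the criterion in \cite[Section~2]{mpb}. Our Propositions \ref{functionals} and \ref{operator} follow \cite[Props.~3.12 and 3.14]{mpb}, and are proved here in full. Almost disjoint families were used to produce $2^\cc$ ideals in \cite{js}. Averaged tests and random signs appear in \cite[Section~2]{fsz}. Lemma \ref{signs}(2) is Milman's argument \cite{m}, and Lemma \ref{flat} is a variant, with a different proof, of the main step of \cite[Lemma~6]{sch}. No lemma of \cite{as}, \cite{gl} or \cite{mpb} is assumed.

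Section 2 contains the criterion. Section 3 applies it to the Schlumprecht space, and Section 4 to the Schreier spaces.

\medskip

Scalars are real and $\N=\{1,2,\dots\}$. An \emph{operator ideal} on $X$ is a two-sided ideal of $\mathscr{B}(X)$ containing the finite rank operators. For $E\subset\N$ we write $Ex$ for the restriction of a sequence $x$ to $E$, and $\one_E=\sum_{n\in E}e_n$ when $E$ is finite. We write $E<F$ if $\max E<\min F$, and call vectors or functionals \emph{successive} if their supports are so ordered. We use James's theorem that an unconditional basis is shrinking if and only if the space does not contain $\ell_1$ \cite[Thm~1.c.9]{lt}. Bounded block sequences of a shrinking basis are weakly null.

\section{A criterion}

\begin{notation}
For a weak$^*$ null sequence $\ff=(f_n)_n\subset X^*$, $x\in X$ and $k\in\N$ let
\[
|x|_\ff=\max_n|f_n(x)|,\qquad c_k(\ff)=\sup\Big\{\Big\|\sum_{n\in G}\pm f_n\Big\|:\#G\leq k\Big\}.
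\]
For a finite family $Z=(z_1,\dots,z_k)$ in $X$ let $d(Z)=\max\|\sum_i\pm z_i\|$. In both cases all choices of signs are allowed.
\end{notation}

\begin{lemma}\label{signs}
Let $\ff\subset X^*$ be a weak$^*$ null sequence and $k\in\N$.
\begin{enumerate}
\item For every family $Z=(z_1,\dots,z_k)$ in $X$ we have $\sum_i|z_i|_\ff\leq c_k(\ff)\,d(Z)$.
\item Every $k$-dimensional subspace $W\subset X$ contains a unit vector $x$ with $|x|_\ff\leq c_k(\ff)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After changing the signs of some $z_i$, we can choose $n_i$ with $|z_i|_\ff=f_{n_i}(z_i)$. Let $G=\{n_1,\dots,n_k\}$; the $n_i$ need not be distinct. Averaging over all signs $(\sigma_n)_{n\in G}$ gives
\[
\sum_if_{n_i}(z_i)=\operatorname*{Ave}_\sigma\Big(\sum_{n\in G}\sigma_nf_n\Big)\Big(\sum_i\sigma_{n_i}z_i\Big)\leq c_k(\ff)\,d(Z).
\]

(2) We may assume that $|\cdot|_\ff$ is a norm on $W$. Let $x$ be an extreme point of its unit ball and let $G=\{n:|f_n(x)|=1\}$. Suppose $\#G<k$. Then some non-zero $y\in W$ is annihilated by all $f_n$, $n\in G$. Since $\sup_{n\notin G}|f_n(x)|<1$, we get $|x\pm ty|_\ff\leq1$ for small $t>0$, a contradiction. Hence $\#G\geq k$, so $k\leq c_k(\ff)\|x\|$, and $x/\|x\|$ is the required vector.
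\end{proof}

\begin{proposition}\label{criterion}
Let $X$ have a shrinking $1$-unconditional basis, let $L\subset\N$ be infinite and let $\gamma:\N\to[1,\infty)$. Suppose that every infinite $M\subset L$ is assigned an operator $T_M\in\mathscr{B}(X)$, a block sequence $(x_n^M)_n\subset X$ and a weak$^*$ null sequence $\ff^M\subset X^*$, so that the following hold.
\begin{enumerate}
\item[(C1)] $\|x_n^M\|\leq2$ and $\|T_Mx_n^M\|\geq1$, and $x_n^M$ depends only on $n$ and the first $n$ elements of $M$.
\item[(C2)] For every $\e>0$ there is $C=C(M,\e)$ such that $\|T_Mx\|\leq\e\|x\|+C|x|_{\ff^M}$ for all $x\in X$.
\item[(C3)] If $p<k$ and $M\cap(p,k]=\emptyset$, then $c_k(\ff^M)\leq\gamma(p)$.
\end{enumerate}
Then there are small closed operator ideals $(I_A)_{A\subset\R}$ on $X$ with $I_A\subset I_B\Leftrightarrow A\subset B$. Consequently $X$ has exactly $2^\cc$ small closed operator ideals, and they include a chain of cardinality $\cc$ and an antichain of cardinality $2^\cc$.
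\end{proposition}

\begin{proof}
\emph{The operators.} We choose integers $1=k_0<k_1<\dots$ inductively. Let $p=k_{j-1}$ be given. For $D\subset L\cap[1,p]$ put $D^+=D\cup(L\cap(p,\infty))$. The sequence $(x_n^{D^+})_n$ is weakly null, so by Mazur's theorem it has a convex combination with
\[
\Big\|\sum_{n\leq q_j}\mu_n^{j,D}x_n^{D^+}\Big\|\leq\frac1{j\gamma(p)}.
\]
There are finitely many sets $D$. Adding zero coefficients, we may therefore use the same length $q_j\geq j\gamma(p)$ for all of them. Choose $k_j$ so that $L_j=L\cap(k_{j-1},k_j]$ has at least $q_j$ elements. In particular $q_j\leq k_j$.

Fix infinite sets $N_r\subset\N$, $r\in\R$, with pairwise finite intersections. Put
\[
M_r=\bigcup_{j\in N_r}L_j,\qquad T_r=T_{M_r},\qquad\ff^r=\ff^{M_r}.
\]
Let $j\in N_r$ and $D=M_r\cap[1,k_{j-1}]$. The sets $M_r$ and $D^+$ have the same first $q_j$ elements, so $x_n^{M_r}=x_n^{D^+}$ for $n\leq q_j$. By (C1) and unconditionality, the family $Z_{r,j}=(\mu_n^{j,D}x_n^{M_r})_{n\leq q_j}$ satisfies
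\begin{equation}\label{test}
\sum_{z\in Z_{r,j}}\|z\|\leq2,\qquad\sum_{z\in Z_{r,j}}\|T_rz\|\geq1,\qquad d(Z_{r,j})\leq\frac1{j\gamma(k_{j-1})}.
\end{equation}
If $j\notin N_s$, then $M_s$ misses $(k_{j-1},k_j]$, and (C3) gives
\begin{equation}\label{gap}
c_{q_j}(\ff^s)\leq\gamma(k_{j-1})\leq q_j/j.
\end{equation}

\emph{Strict singularity.} Fix $s\in\R$ and $\e>0$, and let $C=C(M_s,\e)$. Let $j\notin N_s$. By Lemma \ref{signs}(2), \eqref{gap} and (C2), every subspace of dimension $q_j$ contains a unit vector $x$ with $\|T_sx\|\leq\e+C/j$. There are infinitely many such $j$ and $\e$ is arbitrary, so $T_s$ is strictly singular.

\emph{Separation.} For $r\in\R$ let
\[
\mathscr{J}_r=\Big\{U\in\mathscr{B}(X):\lim_{N_r\ni j\to\infty}\ \sum_{z\in Z_{r,j}}\|UVz\|=0\ \text{ for all }V\in\mathscr{B}(X)\Big\}.
\]
This is a two-sided ideal. The three inequalities in \eqref{test} show, in turn, that it is closed, that it does not contain $T_r$, and that it contains the finite rank operators. For the last claim note that $\sum_{z\in Z}|f(Vz)|\leq\|f\|\|V\|d(Z)$ for $f\in X^*$.

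Let $s\neq r$, $\e>0$ and $C=C(M_s,\e)$. All large $j\in N_r$ lie outside $N_s$. For such $j$, condition (C2), Lemma \ref{signs}(1), \eqref{test} and \eqref{gap} give
\[
\sum_{z\in Z_{r,j}}\|T_sVz\|\leq\|V\|\big(2\e+C\,c_{q_j}(\ff^s)\,d(Z_{r,j})\big)\leq\|V\|(2\e+C/j).
\]
Thus $T_s\in\mathscr{J}_r$.

Let $I_A$ be the smallest closed operator ideal containing $\{T_s:s\in A\}$. It is small, because the strictly singular operators form a closed operator ideal. Clearly $A\subset B$ implies $I_A\subset I_B$. If $r\in A\setminus B$, then $I_B\subset\mathscr{J}_r$, and so $T_r\in I_A\setminus I_B$.

Finally, $X$ is separable, so $\mathscr{B}(X)$ has cardinality $\cc$ and has at most $2^\cc$ ideals. The half-lines $A=(-\infty,r)$ give the chain. For the antichain, identify $\R$ with $\R\times\{0,1\}$ and let $A$ run through the graphs of all functions $\R\to\{0,1\}$.
\end{proof}

\section{Schlumprecht space}

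\subsection{Basic definitions and properties}

Let $\varphi(t)=\log_2(t+1)$ and $\lambda(t)=t/\varphi(t)$ for $t>0$, and let $\lambda(0)=0$. Both functions are increasing. The space $X_S$ is the completion of $c_{00}$ in the norm determined by
\begin{equation}\label{norm}
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{l\geq2,\ E_1<\dots<E_l}\frac1{\varphi(l)}\sum_{i=1}^l\|E_ix\|\Big\}.
\end{equation}
Thus, for a finite set $F$, either $\|Fx\|=\|Fx\|_\infty$, or
\begin{equation}\label{split}
\|Fx\|=\frac1{\varphi(l)}\sum_{i=1}^l\|F_ix\|
\end{equation}
for some $l\geq2$ and non-empty subsets $F_1<\dots<F_l$ of $F$. We need four standard facts.
\begin{enumerate}
\item[(S1)] The basis $(e_n)_n$ is $1$-unconditional and $1$-equivalent to its subsequences, and $\|\one_E\|=\lambda(\#E)$ \cite[Prop.~2, Lemma~4]{sch}.
\item[(S2)] If $g_1,\dots,g_l\in B_{X_S^*}$ are successive, then $\|g_1+\dots+g_l\|\leq\varphi(l)$.
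\item[(S3)] If $(g_n)_n\subset B_{X_S^*}$ are successive, then $\|\sum_ng_n(x)e_n\|\leq\|x\|$ for all $x\in X_S$.
\item[(S4)] The basis is shrinking, since $X_S$ does not contain $\ell_1$ \cite{sch}.
\end{enumerate}
Fact (S2) is immediate from \eqref{norm}. For (S3), induction on $\#F$ using \eqref{split} gives $\|\sum_{n\in F}g_n(x)e_n\|\leq\|\hat Fx\|$, where $\hat F=\bigcup_{n\in F}\supp g_n$.

\begin{remark}
For completeness we recall the short argument for (S4). If it failed, James's blocking argument \cite[Prop.~2.e.3]{lt} would give a normalized block sequence $(y_n)_{n\geq0}$ with $\|\sum a_ny_n\|\geq0.9\sum|a_n|$ for all scalars. Let $w=(y_1+\dots+y_k)/k$. For $E_1<\dots<E_l$, at most $k+l$ of the vectors $E_iy_n$, $1\leq n\leq k$, are non-zero. Hence for $l\geq2$
\[
\frac1{\varphi(l)}\sum_{i=1}^l\|E_i(y_0+w)\|\leq1+\min\Big\{\frac{1+l/k}{\varphi(2)},\ \frac{\|y_0\|_{\ell_1}}{\varphi(l)}\Big\}.
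\]
If $k$ is large, this is at most $1.7$ for all $l$, contradicting $\|y_0+w\|\geq1.8$.
\end{remark}

\begin{lemma}\label{flat}
Given $n\in\N$ and $\e>0$, every sufficiently large $m$ has the following property. If $\|y\|_\infty\leq1$, $\#\supp y\leq n$, $0\leq a\leq1$, and $E$ is an $m$-element set disjoint from $\supp y$, then
\[
\Big\|y+\frac a{\lambda(m)}\one_E\Big\|\leq\frac1m\sum_{p\in E}\|y+ae_p\|+\e.
\]
\end{lemma}

\begin{proof}
Choose $l_0$ with $\delta:=1/\varphi(l_0)\leq\e/(n+1)$, and put $\eta=\delta/(2l_0)$. As $m\to\infty$, the increasing functions $t\mapsto\lambda(tm)/\lambda(m)$ tend to $t$ pointwise on $[0,1]$, and hence uniformly. Let $m$ be so large that $\lambda(k)/\lambda(m)\leq k/m+\eta$ for $0\leq k\leq m$.

Put $u=a\one_E/\lambda(m)$ and $z=y+u$. For a finite set $F$ let
\[
\rho(F)=\frac1m\sum_{p\in E}\|F(y+ae_p)\|,\qquad\nu(F)=\#(F\cap\supp y).
\]
By (S1) and the choice of $m$,
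\begin{equation}\label{parts}
\|Fy\|\leq\rho(F),\qquad\|Fu\|\leq\frac{a\,\#(F\cap E)}m+\eta\leq\rho(F)+\eta.
\end{equation}
We prove by induction on $\#F$ that
\[
\|Fz\|\leq\rho(F)+\delta\nu(F)+\eta.
\]
The lemma is the case $F=E\cup\supp y$.

If $\nu(F)=0$ or $\|Fz\|=\|Fz\|_\infty$, the claim follows from \eqref{parts}. Otherwise $\nu(F)\geq1$, and \eqref{split} holds for $z$ with some $F_1<\dots<F_l$. If $l>l_0$, then the triangle inequality, \eqref{norm} and \eqref{parts} give
\[
\|Fz\|\leq\frac{\nu(F)}{\varphi(l)}+\|Fu\|\leq\delta\nu(F)+\rho(F)+\eta.
\]
Let $l\leq l_0$. Applying \eqref{norm} to each $F(y+ae_p)$ and averaging, we get $\sum_i\rho(F_i)\leq\varphi(l)\rho(F)$. Since $\varphi(l)\geq\varphi(2)>3/2$, the inductive hypothesis yields
\[
\|Fz\|\leq\rho(F)+\tfrac23\big(\delta\nu(F)+l_0\eta\big)=\rho(F)+\tfrac23\delta\big(\nu(F)+\tfrac12\big)\leq\rho(F)+\delta\nu(F).\qedhere
\]
\end{proof}

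\subsection{Block sequences defined by a tree}

Choose an increasing function $\Phi:\N\to\N$ such that every $m\geq\Phi(n)$ satisfies $\varphi(m)\geq n2^n$ and has the property in Lemma \ref{flat} for $n$ and $\e=2^{-n}$. Fix an infinite set $L\subset\N$ such that $m\geq\Phi(1+\sum_{l\in L,\,l<m}l)$ for all $m\in L$.

Let $M=\{m_1<m_2<\dots\}\subset L$. Put $s_0=1$ and $s_j=s_{j-1}+m_j$. Then
\begin{equation}\label{growth}
s_{j-1}\geq j\quad\text{and}\quad m_j\geq\Phi(s_{j-1}),\qquad\text{so that}\qquad\frac{s_{j-1}}{\varphi(m_j)}\leq2^{-j}.
\end{equation}
This is the only growth condition we use.

We make $\N$ into a tree with root $1$ by giving the node $j$ the $m_j$ immediate successors
\[
\suc(j)=\{s_{j-1}+1,\dots,s_j\},
\]
drawn from left to right. For $n\geq0$, the subtree $\mt_n=\{1,\dots,s_n\}$ has non-terminal nodes $1,\dots,n$ and terminal nodes $n+1,\dots,s_n$. Label the terminal nodes $i$ of $\mt_n$, from left to right in the tree, by consecutive integers $t(n,i)$. We take $t(0,1)=1$ and begin the labels of $\mt_n$ just after those of $\mt_{n-1}$.

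For terminal $i\in\mt_n$ let $x_{n,i}=e_{t(n,i)}$ and $f_{n,i}=e^*_{t(n,i)}$. For $i\leq n$ let
\[
x_{n,i}=\frac1{\lambda(m_i)}\sum_{i'\in\suc(i)}x_{n,i'},\qquad f_{n,i}=\frac1{\varphi(m_i)}\sum_{i'\in\suc(i)}f_{n,i'}.
\]
The summands are successive. By downward induction on $i$, using (S2), we have $\|f_{n,i}\|\leq1$, $\|x_{n,i}\|_\infty\leq1$, $\supp f_{n,i}=\supp x_{n,i}$ and $f_{n,i}(x_{n,i})=1$.

Put $x_n=x_{n,1}$ and $f_n=f_{n,1}$. Then $(x_n)_{n\geq1}$ and $\ff=(f_n)_{n\geq1}$ are biorthogonal block sequences, $\ff$ is weak$^*$ null, and $x_n$ depends only on $m_1,\dots,m_n$.

\begin{proposition}\label{vectors}
$\|x_n\|\leq2$ for all $n$.
\end{proposition}

\begin{proof}
Let $n\geq1$. The tree $\mt_n$ is obtained from $\mt_{n-1}$ by attaching $m_n$ successors to the terminal node $n$. Let $E$ be the interval formed by their labels. Then $x_n=y+a\one_E/\lambda(m_n)$, where $0<a\leq1$, and $y$ is supported off $E$ with $\|y\|_\infty\leq1$ and $\#\supp y\leq s_{n-1}$. For each $p\in E$, the vector $y+ae_p$ has the same non-zero coefficients as $x_{n-1}$, in the same order. By (S1), Lemma \ref{flat} and \eqref{growth}, we get $\|x_n\|\leq\|x_{n-1}\|+2^{-n}$. Since $\|x_0\|=1$, the result follows.
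\end{proof}

Put $b_1=1$, and $b_i=b_j/\varphi(m_j)$ for $i\in\suc(j)$. Then $b_i\leq1$, and $b_i\to0$ because $m_j\to\infty$. Expanding the nodes $1,\dots,j-1$ one after another gives
\begin{equation}\label{front}
f_n=\sum_{i=j}^{s_{j-1}}b_if_{n,i}\qquad(1\leq j\leq n+1).
\end{equation}
Let $g_{n,j}=b_jf_{n,j}$ if $n\geq s_{j-1}$, and $g_{n,j}=0$ otherwise. Thus $\|g_{n,j}\|\leq b_j$ and $\supp g_{n,j}\subset\supp f_n$.

\begin{proposition}\label{functionals}
Let $j\in\N$, let $G\subset\N$ be finite, and let $|a_n|\leq1$ for $n\in G$.
\begin{enumerate}
\item If $\#G\leq m_j$, then $\|\sum_{n\in G}a_nf_n\|\leq3s_{j-1}$.
\item If $\#G\leq m_{j+1}$, then $\|\sum_{n\in G}a_n(f_n-g_{n,j})\|\leq3s_{j-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both sums, the indices $n<s_{j-1}$ contribute at most $s_{j-1}$. Let $G'$ be the set of the remaining indices. Suppose that $i\leq s_{j-1}$ and $\#G\leq m_i$. The node $i$ is non-terminal in $\mt_n$ for every $n\in G'$. So $\varphi(m_i)\sum_{n\in G'}a_nf_{n,i}$ is a sum of at most $m_i^2$ successive elements of $B_{X_S^*}$, and (S2) gives
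\[
\Big\|\sum_{n\in G'}a_nf_{n,i}\Big\|\leq\frac{\varphi(m_i^2)}{\varphi(m_i)}\leq2.
\]
In view of \eqref{front}, it remains to sum over $j\leq i\leq s_{j-1}$ for (1), and over $j<i\leq s_{j-1}$ for (2).
\end{proof}

\subsection{The operator defined by a tree}

By (S3), the formula $T_Mx=\sum_{n\geq1}f_n(x)e_n$ defines a bounded operator on $X_S$. It satisfies $T_Mx_n=e_n$ for $n\geq1$.

\begin{proposition}\label{operator}
For all $j_0\in\N$ and $x\in X_S$,
\[
\|T_Mx\|\leq m_{j_0}|x|_\ff+\Big(6\cdot2^{-j_0}+\sup_{j\geq j_0}b_j\Big)\|x\|.
\]
\end{proposition}

\begin{proof}
It suffices to estimate $h(T_Mx)$ for a finitely supported $h=\sum h_ne_n^*$ with $\|h\|\leq1$. For every $m$, fewer than $m$ indices satisfy $|h_n|>1/\varphi(m)$. Otherwise $h$ would exceed $\lambda(m)$ on a signed sum of $m$ basis vectors, contrary to (S1). Partition $\supp h$ into the sets
\[
H=\Big\{n:|h_n|>\frac1{\varphi(m_{j_0})}\Big\},\qquad G_j=\Big\{n:\frac1{\varphi(m_{j+1})}<|h_n|\leq\frac1{\varphi(m_j)}\Big\},\quad j\geq j_0.
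\]
Then $\#H<m_{j_0}$ and $\#G_j<m_{j+1}$. We have
\[
h(T_Mx)=\sum_{n\in H}h_nf_n(x)+\sum_{j\geq j_0}\sum_{n\in G_j}h_n(f_n-g_{n,j})(x)+h\Big(\sum_{j\geq j_0}\sum_{n\in G_j}g_{n,j}(x)e_n\Big).
\]
The first term is at most $m_{j_0}|x|_\ff$. By Proposition \ref{functionals}(2) and \eqref{growth}, the second is at most
\[
\sum_{j\geq j_0}\frac{3s_{j-1}}{\varphi(m_j)}\|x\|\leq6\cdot2^{-j_0}\|x\|.
\]
In the third term each $n$ occurs at most once. The non-zero functionals there, listed in the order of $n$, are therefore successive. By (S3), this term is at most $\sup_{j\geq j_0}b_j\,\|x\|$.
\end{proof}

\begin{remark}
Since (S3) is applied to all $j$ at once, we need only $b_j\to0$. This takes the place of the geometric decay required in condition (F7) of \cite{mpb}. Such decay is not available for these coefficients, as all $m_1$ successors of the root have $b_i=1/\varphi(m_1)$.
\end{remark}

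\subsection{Small operator ideals}

\begin{theorem}\label{main}
The Schlumprecht space carries small closed operator ideals $(I_A)_{A\subset\R}$ such that $I_A\subset I_B\Leftrightarrow A\subset B$ for all $A,B\subset\R$. It has exactly $2^\cc$ small closed operator ideals, and they include a chain of cardinality $\cc$ and an antichain of cardinality $2^\cc$.
\end{theorem}

\begin{proof}
By (S1) and (S4) the basis is $1$-unconditional and shrinking. We apply Proposition \ref{criterion} to the set $L$ and to the objects $T_M$, $(x_n)_n$, $\ff$ constructed from each infinite $M\subset L$. Condition (C1) holds by the construction and Proposition \ref{vectors}. Condition (C2) follows from Proposition \ref{operator}, since $b_j\to0$.

For (C3), let $p<k$ and $M\cap(p,k]=\emptyset$, and let $j$ be the least index with $m_j>p$. Then $m_j>k$ and $s_{j-1}\leq1+p^2$. Proposition \ref{functionals}(1) gives $c_k(\ff)\leq3(1+p^2)=:\gamma(p)$.
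\end{proof}

\section{Schreier spaces}

Let $\mathcal{S}_0$ consist of the empty set and the singletons. Let $\mathcal{S}_{N+1}$ consist of the empty set and all unions $E_1\cup\dots\cup E_k$, where $E_1<\dots<E_k$ belong to $\mathcal{S}_N$ and $k\leq\min E_1$. For $N\geq1$, the family $\mathcal{S}_N$ is closed under taking subsets, is compact in $\{0,1\}^\N$, and contains every set $E$ with $\#E\leq\min E$. The space $X[\mathcal{S}_N]$ is the completion of $c_{00}$ in the norm $\|x\|=\sup_{E\in\mathcal{S}_N}\sum_{n\in E}|x(n)|$. Its basis $(e_n)_n$ is $1$-unconditional.

We use two more standard facts: the space contains $c_0$, and its basis is shrinking. Indeed, the map $x\mapsto(\sum_{n\in E}x(n))_{E\in\mathcal{S}_N}$ embeds the space isomorphically into $C(\mathcal{S}_N)$. For a countable compact $K$, every closed infinite-dimensional subspace of $C(K)$ contains $c_0$ \cite{ps}, and in particular is not isomorphic to $\ell_1$.

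\begin{theorem}\label{main-schreier}
For every $N\geq1$, the space $X[\mathcal{S}_N]$ carries small closed operator ideals $(I_A)_{A\subset\R}$ such that $I_A\subset I_B\Leftrightarrow A\subset B$ for all $A,B\subset\R$. It has exactly $2^\cc$ small closed operator ideals, and they include a chain of cardinality $\cc$ and an antichain of cardinality $2^\cc$.
\end{theorem}

\begin{proof}
Fix a normalized sequence $(y_n)_n\subset X[\mathcal{S}_N]$ equivalent to the unit vector basis of $c_0$. Take $L=\N$, and for $M=\{m_1<m_2<\dots\}$ put
\[
x_n^M=e_{m_n},\qquad\ff^M=(e^*_{m_n})_n,\qquad T_Mx=\sum_ne^*_{m_n}(x)y_n.
\]
Condition (C1) is clear, and (C2) holds even with $\e=0$. Let $p<k$ and $M\cap(p,k]=\emptyset$. A subset of $M$ with at most $k$ elements consists of at most $p$ points of $[1,p]$ and at most $k$ points larger than $k$. The latter points form a member of $\mathcal{S}_N$. Hence $c_k(\ff^M)\leq p+1=:\gamma(p)$, which is (C3). Proposition \ref{criterion} completes the proof.
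\end{proof}

\begin{remark}
The proof applies without change to every compact family of finite sets that is closed under taking subsets and contains $\mathcal{S}_1$. In particular it covers the Schreier spaces of all countable orders $\xi\geq1$, for which $2^\cc$ closed ideals were obtained in \cite{cpb}.
\end{remark}

\end{document}
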